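\documentclass[leqno]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Properties}[Thm]{Properties}
\theoremstyle{definition}
\newtheorem{Rems}[Thm]{Remarks}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\cF}{(\mathcal F_t)}
\newcommand{\cG}{(\mathcal G_t)}
\newcommand{\cH}{(\mathcal H_t)}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bI}{\mathbf I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{\large The Change-of-Variable Formula for a Time-changed Semimartingale without Synchronization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The formula that rewrites an integral driven by a time-changed semimartingale as a time-changed integral is extended to arbitrary time-changes, and its exact domain of validity is found. Without synchronization it need not cover every integrand. A necessary and sufficient condition for it to do so is given. A time-change meets this condition with every semimartingale if and only if it has finitely many jumps on bounded intervals. A L\'evy process meets it with every independent time-change. It meets it with all time-changes if and only if its sojourn times in small intervals obey an explicit bound, which for strictly stable processes means that the index is below $1$. The time-changed It\^o formula is also extended to time-changes with jumps.
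\end{abstract}

\section{Introduction}

The calculus of time-changed processes rests on a substitution rule. Let $Z$ be a semimartingale, $T$ a time-change, and $S$ the first hitting time process of $T$. The rule reads
\begin{align}
 \int_0^t K_s\,dZ_{T_s}=\int_0^{T_t}K_{S(s-)}\,dZ_s. \label{COV}
\end{align}
Building on Jacod~\cite[Prop.\ 10.21]{Jacod}, Kobayashi~\cite[Thm.\ 3.1]{Kob} proved that the right hand side exists and \eqref{COV} holds for every $K$ integrable with respect to $Z\circ T$, provided that $Z$ is \textit{in synchronization with} $T$, that is, constant on each interval $[T_{t-},T_t]$. An It\^o formula and a duality of stochastic differential equations, both for continuous time-changes, are derived from it in \cite{Kob}.

Synchronization excludes the most common discontinuous models, such as a Brownian motion run on a subordinator. The results known to us beyond it concern Brownian motion and square integrable integrands. Kusuoka~\cite[Lem.\ 2.2]{Kus} treats deterministic time-changes with finitely many jumps. Benth and Kr\"uhner~\cite[Sec.\ 2.1]{BK} treat integrable subordinators, in a Hilbert space setting. Di~Nunno, Haferkorn, Khedher and Vanmaele~\cite{DHKV} treat independent time-changes with finitely many jumps and integrands that are continuous functionals of the past. This leaves the following question:
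\begin{itemize}
\item[Q:] Exactly for which $Z$, $T$ and $K$ is \eqref{COV} valid?
\end{itemize}

Section \ref{sec prelim} collects the tools. For bounded $K$ the identity is an elementary fact in the spirit of the general theory of time-changes \cite{EM,EW,Jacod}, and no novelty is claimed for it. The difficulty lies in integrability, because $Z$ may move a great deal between $T_{t-}$ and $T_t$ while $Z\circ T$ hardly moves.

Section \ref{sec general} answers Q. Theorem \ref{Thm COV} identifies the admissible $K$ for an arbitrary pair $(Z,T)$. The best conceivable statement would be that every integrand of $Z\circ T$ is admissible, but this is false. Theorem \ref{Thm PAIR} gives the necessary and sufficient condition on $(Z,T)$ that replaces synchronization. Theorem \ref{Thm CLOCK} determines the time-changes that satisfy it with all $Z$, and Theorem \ref{Thm ITO} is the resulting It\^o formula.

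Section \ref{sec levy} concerns a L\'evy process $Z$. Theorem \ref{Thm INDEP} shows that an independent time-change never causes a restriction. In the real-valued case this removes the moment, regularity and finite activity assumptions of the works above. Theorem \ref{Thm ALL} determines the L\'evy processes for which no time-change at all causes a restriction.

Section \ref{sec ex} gives examples. One of them is a bounded martingale $Z$ with a deterministic time-change for which an integral driven by $Z\circ T$ is not a time-changed integral driven by $Z$, whatever integrand is tried.

\section{Preliminaries --- Integrability and Lifted Integrands}\label{sec prelim}

All filtrations satisfy the usual conditions. Semimartingales and increasing processes are real-valued and start at $0$, and complex processes are handled through their real and imaginary parts. The class of $X$-integrable predictable processes is $L(X)$, and $(H\bullet X)_t=\int_{(0,t]}H_s\,dX_s$. Put $\tau(x)=(x\wedge1)\vee(-1)$.

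The following facts are standard. See \cite[Chap.\ IV]{Protter} for (1)--(3), \cite{CMS} for (4), and \cite[Thm.\ III.6.30]{JS}, \cite{CS} or \cite[Thm.\ 4.1]{CK} for (5).

\begin{Properties}\label{P}
Let $X$, $X'$ be semimartingales and $H$, $J$ predictable processes.
\begin{enumerate}[(1)]
\item $L(X)$ is a vector space. It contains every locally bounded predictable process and every predictable process dominated by one of its members. Moreover, $L(X)\cap L(X')\subset L(X+X')$. The dominated convergence theorem holds, with convergence uniform on compact sets in probability.
\item If $H\in L(X)$, then $J\in L(H\bullet X)$ if and only if $JH\in L(X)$. In that case $J\bullet(H\bullet X)=(JH)\bullet X$.
\item If $H\in L(X)$, then $\Delta(H\bullet X)=H\Delta X$. Almost surely, whenever $H$ has a constant value $h$ on an interval $(a,b]$, the process $H\bullet X-hX$ is constant on $[a,b]$.
\item $H\in L(X)$ if and only if, for every $t$,
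\[
 \lim_{m,n\to\infty}\ \sup_{J\ \mathrm{predictable},\ |J|\le1}\bbE\Bigl[1\wedge\bigl|\bigl((JH\,\bI_{\{m<|H|\le n\}})\bullet X\bigr)_t\bigr|\Bigr]=0.
\]
\item Let $X$ have characteristics $(b\bullet A,\,v\bullet A,\,F\bullet A)$ relative to $\tau$, with $A$ predictable and increasing, and set
\[
 \varphi_s(h)=\Bigl|hb_s+\int\bigl(\tau(hx)-h\tau(x)\bigr)F_s(dx)\Bigr|+h^2v_s+\int(h^2x^2\wedge1)F_s(dx).
\]
Then $H\in L(X)$ if and only if $\int_0^t\varphi_s(H_s)\,dA_s<\infty$ almost surely for every $t$.
\end{enumerate}
\end{Properties}

Write $\Lambda(X)=\varphi(1)\bullet A$, so that $\Lambda(hX)=\varphi(h)\bullet A$ for constant $h$. Given increasing processes $V^1,V^2,\dots$ and a predictable $K$ with values in $\bbN_0=\{0,1,2,\dots\}$, put
\[
 V[K]=\sum_{k\ge1}\bI_{\{K=k\}}\bullet V^k .
\]
If $V^k=\Lambda(kX)$, then Property (5) says that $K\in L(X)$ exactly when $V[K]$ is finite. By Property (1), $H\in L(X)$ if and only if $\lceil|H|\rceil\in L(X)$. Questions of integrability therefore reduce to $\bbN_0$-valued integrands.

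Fix a filtration $\cF$. A \textit{time-change} is a c\`adl\`ag, nondecreasing family $T$ of finite stopping times with $T_0=0$ and $T_t\to\infty$. Let $\mathcal G_t=\mathcal F_{T_t}$. If $Z$ is an $\cF$-semimartingale, then $Y=Z\circ T$ is a $\cG$-semimartingale \cite[Cor.\ 10.12]{Jacod}. The class $L(Z)$ refers to $\cF$, and $L(Y)$ refers to $\cG$. With $S_s=\inf\{t:T_t>s\}$, put
\[
 \ell_s=S_{s-}=\inf\{t:T_t\ge s\},\qquad K^\sharp_s=K_{\ell(s)} .
\]
We call $K^\sharp$ the \textit{lift} of $K$. In this notation \eqref{COV} reads $K\bullet Y=(K^\sharp\bullet Z)\circ T$. Since
\begin{align}
 \ell_s\le t\iff s\le T_t, \label{GALOIS}
\end{align}
this identity holds path by path whenever $Z$ is increasing and $K\ge0$.

The nonempty intervals $(T_{t-},T_t]$ are called \textit{gaps}, and $\Gamma$ denotes their union. On the gap $(T_{t-},T_t]$ we have $\ell=t$. If $s>0$ lies outside $\Gamma$ and $t=\ell_s$, then
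\begin{align}
 T_{t-}=s\quad\text{and}\quad T_r<s\ \text{ for all }r<t. \label{OFFGAP}
\end{align}

\begin{Lem}\label{Lem LIFT}\mbox{ }
\begin{enumerate}[(1)]
\item If $K$ is $\cG$-predictable, then $K^\sharp$ is $\cF$-predictable. If $K$ is also bounded, then \eqref{COV} holds for every $\cF$-semimartingale $Z$.
\item $\Gamma$ is $\cF$-predictable.
\item If $H$ is $\cF$-predictable, then $J_t=H_{T(t-)}$ is $\cG$-predictable, and $J^\sharp=H$ outside $\Gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $K=\bI_C\bI_{(u,v]}$ with $C\in\mathcal G_u$. Then $K^\sharp=\bI_C\bI_{(T_u,T_v]}$ by \eqref{GALOIS}, and both sides of \eqref{COV} equal $\bI_C(Y_{v\wedge t}-Y_{u\wedge t})$. The monotone class theorem and dominated convergence give the general case.

(2) The process $\ell$ is left-continuous, and it is adapted by \eqref{GALOIS}. Hence the sets $\Gamma_\eps=\{s>\eps:\ell_{s-\eps}=\ell_s\}$ are predictable. They increase to $\Gamma$ as $\eps\downarrow0$.

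(3) If $H$ is continuous and adapted, then $J$ is left-continuous and $\cG$-adapted. Such $H$ generate the predictable $\sigma$-algebra. The last assertion follows from \eqref{OFFGAP}.
\end{proof}

Let $U$ be an adapted increasing process with jumps at most $1$. Its compensator $\widetilde U$ also has jumps at most $1$. Stopping when $\widetilde U$ reaches $a'$ gives Lenglart's inequality
\begin{align}
 \bbP(U_t\ge a)\le\frac{a'+1}{a}+\bbP(\widetilde U_t\ge a'),\qquad a,a'>0, \label{LENG}
\end{align}
and the same holds with $U$ and $\widetilde U$ exchanged.

The next lemma is a predictable counterpart of the inclusion theorem for Musielak--Orlicz spaces \cite[\S8]{Mus}. It is proved in the Appendix.

\begin{Lem}\label{Lem COMP}
For $k\ge1$, let $\Phi^k$ be a predictable increasing process, and let $U^k$ be an adapted increasing process with jumps at most $1$ and compensator $\Psi^k$. The following are equivalent.
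\begin{enumerate}[(i)]
\item For every $\bbN_0$-valued predictable $K$, if $\Phi[K]$ is almost surely finite at all times, then so is $U[K]$.
\item For every $t$ and almost every $\omega$, there are a number $c<\infty$ and a finite measure $\eta$ on $[0,t]$ such that
\begin{align}
 d\Psi^k\le c\,d\Phi^k+\eta\quad\text{on }[0,t],\quad\text{for all }k\ge1. \label{DOM}
\end{align}
\end{enumerate}
\end{Lem}

\section{Stochastic Calculus for an Arbitrary Time-change}\label{sec general}

In this section $Z$ is an $\cF$-semimartingale, $T$ is a time-change and $Y=Z\circ T$. With $\varphi$ and $A$ associated to $Z$ as in Property \ref{P} (5), the activity of $kZ$ in the gap at time $u$ is measured by
\[
 W_u(k)=\int_{(T_{u-},T_u]}\varphi_s(k)\,dA_s=\Lambda(kZ)_{T_u}-\Lambda(kZ)_{T_{u-}} .
\]
For example, $W_u(k)=k^2\Delta T_u$ when $Z$ is a standard Brownian motion.

\begin{Thm}\label{Thm COV}\textbf{\emph{(Change-of-Variable Formula)}}
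Let $K$ be $\cG$-predictable. Then $K^\sharp\in L(Z)$ if and only if $K\in L(Y)$ and
\begin{align}
 \sum_{0<u\le t}W_u(K_u)<\infty\quad\text{almost surely for every }t. \label{GAP}
\end{align}
In that case \eqref{COV} holds for all $t\ge0$, with probability one.
\end{Thm}

\begin{proof}
By Property \ref{P} (5), condition \eqref{GAP} means that $K^\sharp\bI_\Gamma\in L(Z)$. It therefore follows from $K^\sharp\in L(Z)$.

Suppose $K^\sharp\in L(Z)$, and put $X=K^\sharp\bullet Z$ and $J=1/(1+|K|)$. Both $J$ and $JK$ are bounded, so Lemma \ref{Lem LIFT} (1), applied to $X$ and to $Z$, gives
\[
 J\bullet(X\circ T)=(J^\sharp\bullet X)\circ T=\bigl((JK)^\sharp\bullet Z\bigr)\circ T=(JK)\bullet Y .
\]
By Property \ref{P} (2), $1/J$ is integrable with respect to the left hand side, with integral $X\circ T$. The same property, applied to the right hand side, yields $K\in L(Y)$ and $K\bullet Y=X\circ T$.

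Conversely, suppose $K\in L(Y)$ and \eqref{GAP} holds. Decompose
\begin{align}
 Z=Z'+Z'',\qquad Z'=\bI_{\Gamma^c}\bullet Z,\qquad Z''=\bI_\Gamma\bullet Z, \label{DEC}
\end{align}
and write $Y'=Z'\circ T$ and $Y''=Z''\circ T$. Then $K^\sharp\in L(Z'')$, so $K\in L(Y'')$ by the first part. Hence $K\in L(Y')$. It remains to show that $K^\sharp\in L(Z')$.

Fix $u$ and an $\cF$-predictable $H$ with $|H|\le1$. Put $J_t=(H\bI_{[0,u]})_{T(t-)}$ and $K^{m,n}=K\bI_{\{m<|K|\le n\}}$. Since $Z'=\bI_{\Gamma^c}\bullet Z'$, Lemma \ref{Lem LIFT} (1) and (3) give
\[
 \bigl((H(K^{m,n})^\sharp)\bullet Z'\bigr)_u=\bigl((JK^{m,n})\bullet Y'\bigr)_t\quad\text{on }\{T_t\ge u\}.
\]
By Property \ref{P} (4), the right hand side tends to $0$ in probability as $m,n\to\infty$, uniformly in $H$. Also $\bbP(T_t<u)\to0$ as $t\to\infty$. The same property now shows that $K^\sharp\in L(Z')$.
\end{proof}

\begin{Rems}\mbox{ }
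\begin{enumerate}[(a)]
\item If $Z$ is in synchronization with $T$, then $\bI_{\Gamma_\eps}\bullet Z=0$ for all $\eps$ by Property \ref{P} (3). Hence $Z''=0$ and $W=0$, and the formula of \cite{Kob} results. Integrability is obtained here in the original filtration. The filtration $(\mathcal G_{S_t})$ used in \cite{Kob} reveals a whole gap as soon as it begins, so in general $Z$ is not a semimartingale for it.
\item For every $K\in L(Y)$, dominated convergence shows that \eqref{COV} holds as a principal value: $K\bullet Y=\lim_n\bigl((K\bI_{\{|K|\le n\}})^\sharp\bullet Z\bigr)\circ T$.
\end{enumerate}
\end{Rems}

Call the pair $(Z,T)$ \textit{liftable} if $K^\sharp\in L(Z)$ for every $K\in L(Y)$. By Theorem \ref{Thm COV}, this means that \eqref{COV} holds on the whole of $L(Y)$.

\begin{Thm}\label{Thm PAIR}\textbf{\emph{(Exact Substitute for Synchronization)}}
For $k\ge1$, let $\Phi^k=\Lambda(kY)$, and let $\Psi^k$ be the $\cG$-compensator of
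\[
 U^k_t=\sum_{0<u\le t}1\wedge W_u(k).
\]
Then $(Z,T)$ is liftable if and only if, for every $t$ and almost every $\omega$, there are a number $c<\infty$ and a finite measure $\eta$ on $[0,t]$ with
\[
 d\Psi^k\le c\,d\Phi^k+\eta\quad\text{on }[0,t],\quad\text{for all }k\ge1 .
\]
\end{Thm}

\begin{proof}
Each $U^k$ is $\cG$-adapted and is bounded by $\Lambda(kZ)\circ T$, so it is finite. Replacing $K$ by $\lceil|K|\rceil$ affects neither $K\in L(Y)$ nor $K^\sharp\in L(Z)$, so only $\bbN_0$-valued $K$ need be considered. Such a $K$ belongs to $L(Y)$ exactly when $\Phi[K]$ is finite. It satisfies \eqref{GAP} exactly when $U[K]$ is finite, because each $W_u(k)$ is finite. Theorem \ref{Thm COV} and Lemma \ref{Lem COMP} complete the proof.
\end{proof}

Under synchronization all the $\Psi^k$ vanish, which is the trivial way of satisfying this condition.

\begin{Thm}\label{Thm CLOCK}\textbf{\emph{(Time-changes Suitable for All Semimartingales)}}
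The pair $(Z,T)$ is liftable for every $\cF$-semimartingale $Z$ if and only if $T$ almost surely has finitely many jumps on each bounded interval.
\end{Thm}

\begin{proof}
If $T$ has finitely many jumps on bounded intervals, then the sum in \eqref{GAP} has finitely many nonzero terms.

For the converse, define the adapted increasing process
\[
 \gamma_s=\lim_{u\downarrow s}\ \sup_{r\in\mathbb Q_+}T_r\bI_{\{T_r\le u\}},
\]
and let $Z_s=s-\gamma_s$. Right-continuity of $T$ gives $\gamma_{T_t}=T_t$, so $Y=0$ and every predictable $K$ lies in $L(Y)$. If $\Delta T_t>0$, then $\gamma=T_{t-}$ on $(T_{t-},T_t)$, whence $\Delta Z_{T_t}=-\Delta T_t$. If $(Z,T)$ is liftable, it follows that
\[
 \sum_{u\le t}K_u^2(\Delta T_u)^2\le[K^\sharp\bullet Z,K^\sharp\bullet Z]_{T_t}<\infty
\]
for every predictable $K$. Apply Lemma \ref{Lem COMP} with $\Phi^k=0$ and $U^k_t=\sum_{u\le t}1\wedge(k\Delta T_u)^2$. It gives $\sup_k\Psi^k_t<\infty$ almost surely. By \eqref{LENG}, the sequence $(U^k_t)_k$ is bounded in probability. This sequence increases to the number of jumps of $T$ in $[0,t]$.
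\end{proof}

The next result extends \cite[Thm.\ 3.3]{Kob}, where $T$ is continuous. The jumps of $T$ remove the gaps from the second order term.

\begin{Thm}\label{Thm ITO}\textbf{\emph{(It\^o Formula for an Arbitrary Time-change)}}
Let $R$, $Q$, $G$ be $\cG$-predictable, with $\int_0^t|R_s|\,ds+\int_0^t|Q_s|\,dT_s<\infty$ for all $t$ and $G^\sharp\in L(Z)$. For a liftable pair the last condition is just $G\in L(Y)$. Let
\[
 X_t=\int_0^tR_s\,ds+\int_0^tQ_s\,dT_s+\int_0^tG_s\,dZ_{T_s}.
\]
If $f$ is a $C^2$ function, then with probability one, for all $t\ge0$,
\begin{align*}
 f(X_t)-f(0)={}&\int_0^tf'(X_{s-})R_s\,ds+\int_0^{T_t}\bigl(f'(X_-)Q\bigr)^\sharp_s\,ds+\int_0^{T_t}\bigl(f'(X_-)G\bigr)^\sharp_s\,dZ_s\\
 &+\frac12\int_0^{T_t}\bI_{\Gamma^c}(s)\bigl(f''(X_-)G^2\bigr)^\sharp_s\,d[Z,Z]^c_s\\
 &+\sum_{0<s\le t}\bigl\{f(X_s)-f(X_{s-})-f'(X_{s-})\Delta X_s\bigr\}.
\end{align*}
\end{Thm}

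\begin{proof}
The process $f'(X_-)^\sharp$ is left-continuous, hence locally bounded, so $(f'(X_-)G)^\sharp\in L(Z)$. Also $[X,X]^c=G^2\bullet[Y,Y]^c$. In view of the usual It\^o formula and Theorem \ref{Thm COV}, it suffices to prove that
\begin{align}
 [Y,Y]^c=\bigl(\bI_{\Gamma^c}\bullet[Z,Z]^c\bigr)\circ T. \label{QV}
\end{align}
Use the decomposition \eqref{DEC}. By Property \ref{P} (3), $Z'$ is in synchronization with $T$. Hence $[Y',Y']^c=[Z',Z']^c\circ T$ by \cite[Thm.\ 10.17]{Jacod}, and this is the right hand side of \eqref{QV}.

It remains to show that $[Y'',Y'']^c=0$. Let $N^\eps=(\bI_{\Gamma\setminus\Gamma_\eps}\bullet Z)\circ T$. The difference $Y''-N^\eps$ is a step process, moving only where $\Delta T\ge\eps$. Therefore
\[
 [Y'',Y'']^c_t\le[N^\eps,N^\eps]_t=(N^\eps_t)^2-2\int_0^{T_t}(N^\eps_-)^\sharp_s\,\bI_{\Gamma\setminus\Gamma_\eps}(s)\,dZ_s .
\]
As $\eps\downarrow0$, dominated convergence gives $N^\eps\to0$ uniformly on compact sets in probability. Hence the right hand side tends to $0$ in probability.
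\end{proof}

\section{Time-changed L\'evy Processes}\label{sec levy}

Let $Z$ now be an $\cF$-L\'evy process with $\bbE[e^{i\theta Z_s}]=e^{-s\chi(\theta)}$. Taking $A_s=s$, the function $\varphi_s(k)$ is deterministic and free of $s$. Denote it by $\lambda(k)$. By Property \ref{P} (5),
\begin{align}
 K^\sharp\in L(Z)\iff\int_0^t\lambda(K_u)\,dT_u<\infty\ \text{ almost surely for every }t. \label{LEVY}
\end{align}
The function $p(x)=1-(\sin x)/x=\int_0^1(1-\cos\theta x)\,d\theta$ is comparable to $x^2\wedge1$, and $|\sin x-\tau(x)|$ is at most a multiple of $x^2\wedge1$. The L\'evy--Khintchine formula therefore gives, with an absolute constant $\kappa$,
\begin{align}
 \kappa^{-1}\sup_{|\theta|\le1}|\chi(\theta)|\le\lambda(1)\le\kappa\Bigl(\int_0^1\operatorname{Re}\chi(\theta)\,d\theta+|\operatorname{Im}\chi(1)|\Bigr). \label{SIZE}
\end{align}

Both theorems of this section are proved with test functions. Let $e_\theta(x)=e^{i\theta x}-1$. Let $\mathcal B$ be the class of real functions $g=\int_{[-1,1]}e_\theta\,\mu(d\theta)$, where $\mu$ is a finite complex measure. Bernstein's inequality gives $\|g''\|\le\|g'\|\le\|g\|$ in the supremum norm. For a semimartingale $X$, and for $g\in\mathcal B$ or $g=e_\theta$, consider the process
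\[
 X^g_t=g'(0)X_t+\tfrac12g''(0)[X,X]^c_t+\sum_{s\le t}\bigl\{g(\Delta X_s)-g'(0)\Delta X_s\bigr\},
\]
which goes back to \'Emery~\cite{Emery}. By It\^o's formula and Fubini's theorem,
\begin{align}
 X^{e_\theta}=e^{-i\theta X_-}\bullet e^{i\theta X},\qquad X^g=\int X^{e_\theta}\,\mu(d\theta). \label{EXP}
\end{align}
The jumps $g(\Delta X)$ of $X^g$ are bounded. Its compensator, that is, its predictable finite variation part, is given in terms of the characteristics of $X$ by
\begin{align}
 \widetilde{X^g}=\Bigl(g'(0)b+\tfrac12g''(0)v+\int\bigl(g-g'(0)\tau\bigr)\,dF\Bigr)\bullet A. \label{COMPG}
\end{align}
Consequently,
\begin{align}
 |d\widetilde{X^g}|\le2\|g\|\,d\Lambda(X),\qquad g\in\mathcal B. \label{BOUND}
\end{align}

\begin{Lem}\label{Lem TEST}
There is an absolute constant $\kappa_0$ with the following property. For every L\'evy process $Z$ there is $g\in\mathcal B$ such that $\|g\|\le\kappa_0$ and $\bbE[g(Z_r)]\ge1\wedge r\lambda(1)$ for all $r\ge0$.
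\end{Lem}

\begin{proof}
Write $\lambda=\lambda(1)$. Let $g_0=p\pm\sin$, with the sign chosen so that $\mp\operatorname{Im}\chi(1)\ge0$. Since $|e^{-z}-1+z|\le|z|^2/2$ for $\operatorname{Re}z\ge0$, the bounds \eqref{SIZE} give
\[
 \bbE[g_0(Z_r)]\ge r\lambda/\kappa-(\kappa r\lambda)^2 .
\]
This is at least $r\lambda/(2\kappa)$ when $r\lambda\le\eps_0=1/(2\kappa^3)$.

Next, there is an absolute $\delta_0>0$ such that $\bbE[p(Z_r)]\ge\delta_0$ whenever $r\lambda\ge\eps_0$. Otherwise, a sequence of such laws would converge weakly to the point mass at $0$. Their exponents $r\chi$ would then tend to $0$ uniformly on $[-1,1]$ by \cite[Lem.\ 7.7]{Sato}, contradicting \eqref{SIZE}.

Since $p\ge0$ and $g_0\ge-1$, the function $g=2\kappa g_0+(2\kappa+1)\delta_0^{-1}p$ has the required properties.
\end{proof}

If $Z$ and $T$ are independent, then the whole path of $T$ may be included in $\mathcal F_0$ without affecting the L\'evy property of $Z$. The smaller filtration $\cH$ below can then be, for example, the one generated by $Y$ or by $(Y,T)$.

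\begin{Thm}\label{Thm INDEP}\textbf{\emph{(Independent Time-changes)}}
Let $Z$ be an $\cF$-L\'evy process and $T$ an $\mathcal F_0$-measurable time-change. Let $\cH$ be a filtration with $\mathcal H_t\subset\mathcal G_t$ to which $Y$ is adapted. An $\cH$-predictable process $K$ is $Y$-integrable relative to $\cH$ if and only if $K^\sharp\in L(Z)$, and in that case \eqref{COV} holds. In particular, $(Z,T)$ is liftable.
\end{Thm}

\begin{proof}
By Stricker's theorem \cite[II.\ Thm.\ 4]{Protter}, $Y$ is an $\cH$-semimartingale. Integrals of bounded $\cH$-predictable processes are the same in $\cH$ and in $\cG$. If $K^\sharp\in L(Z)$, then Theorem \ref{Thm COV} and Property \ref{P} (4) show that $K$ is $Y$-integrable in both filtrations, with the same integral, and that \eqref{COV} holds.

For the converse, we first compute the $\cG$-compensator of $Y^g$. Since $T$ is $\mathcal G_0$-measurable, optional sampling on the events $\{T_t\le N\}$ shows that $M=e^{i\theta Y+\chi(\theta)T}$ is a $\cG$-local martingale. The process $e^{-\chi(\theta)T}$ is predictable and of finite variation. Integrating $e^{i\theta Y}=Me^{-\chi(\theta)T}$ by parts and using \eqref{EXP}, we find that $Y^{e_\theta}$ has compensator
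\[
 -\chi(\theta)T^c_t+\sum_{u\le t}\bigl(e^{-\chi(\theta)\Delta T_u}-1\bigr),
\]
where $T^c$ is the continuous part of $T$. This expression and \eqref{COMPG} with $g=e_\theta$ are both continuous in $\theta$. So they agree almost surely for all $\theta$ and can be integrated against $\mu$. With $q(r)=\bbE[g(Z_r)]$, the $\cG$-compensator of $Y^g$ is therefore
\[
 q'(0)T^c_t+\sum_{u\le t}q(\Delta T_u).
\]
Apply this to $kZ$ and to the function $g_k$ that Lemma \ref{Lem TEST} provides for $kZ$. It follows that the $\cG$-compensator of $(kY)^{g_k}$ dominates, as a measure, the increasing process
\[
 V^k_t=\lambda(k)T^c_t+\sum_{u\le t}1\wedge\lambda(k)\Delta T_u .
\]

Now let $K$ be $Y$-integrable relative to $\cH$. We may assume that it is $\bbN_0$-valued. Let $\Phi^k=\Lambda(kY)$, computed in $\cH$. Then $\Phi[K]$ is finite and predictable, hence locally bounded. Take a bounded $\cH$-stopping time $\rho$ and a constant $a$ with $\Phi[K]_\rho\le a$. The process
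\[
 X^n=\sum_{k=1}^n\bI_{\{K=k\}}\bullet(kY)^{g_k}
\]
is $\cH$-adapted with bounded jumps, so it is bounded up to the time $\rho_j=\rho\wedge\inf\{t:|X^n_t|>j\}$. Compute $\bbE[X^n_{\rho_j}]$ first in $\cG$, and then in $\cH$ using \eqref{BOUND}. This gives
\[
 \bbE\Bigl[V[K\bI_{\{K\le n\}}]_{\rho_j}\Bigr]\le\bbE[X^n_{\rho_j}]\le2\kappa_0a .
\]
Letting $j\to\infty$ and then $n\to\infty$ shows that $V[K]_\rho<\infty$. Such times $\rho$ can be chosen to increase to infinity. Hence $\int_0^t\lambda(K_u)\,dT_u<\infty$ for all $t$, and \eqref{LEVY} applies.
\end{proof}

A time-change that observes $Z$ can wait for it to come back near an earlier position. The next theorem shows that this is the only obstacle. Define the sojourn function
\[
 u(r)=\bbE\int_0^\infty e^{-s}\,\bI_{\{|Z_s|\le r\}}\,ds .
\]
By Pruitt's estimate \cite{Pruitt}, $1/\lambda(k)$ is comparable to the mean exit time from $[-1/k,1/k]$. Condition \eqref{TRANS} below is thus a form of transience at small scales.

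\begin{Thm}\label{Thm ALL}\textbf{\emph{(L\'evy Processes Suitable for All Time-changes)}}
Let $Z$ be an $\cF$-L\'evy process. The pair $(Z,T)$ is liftable for every $\cF$-time-change $T$ if and only if
\begin{align}
 \sup_{k\in\bbN}\lambda(k)\,u(1/k)<\infty. \label{TRANS}
\end{align}
An equivalent condition is
\begin{align}
 \sup_{k\in\bbN}\lambda(k)\int_{-1}^1(1-|\theta|)\operatorname{Re}\frac1{1+\chi(k\theta)}\,d\theta<\infty. \label{TRANSF}
\end{align}
\end{Thm}

\begin{proof}
\textit{Step 1: the two conditions.} Let
\[
 f(x)=\int_{-1}^1(1-|\theta|)e^{i\theta x}\,d\theta=\frac{2(1-\cos x)}{x^2},
\]
so that $\frac12\bI_{[-1,1]}(x)\le f(x)\le5/(1+x^2)$. Put
\[
 w_k(x)=\bbE\int_0^\infty e^{-s}f(x+kZ_s)\,ds=\int_{-1}^1\frac{(1-|\theta|)e^{i\theta x}}{1+\chi(k\theta)}\,d\theta .
\]
By the strong Markov property, the expected discounted time that $kZ$ spends in any closed interval of length $1$ is at most $u(1/k)$. Hence $0\le w_k\le\kappa_1u(1/k)$ for an absolute constant $\kappa_1$. Also $w_k(0)\ge u(1/k)/2$. Thus \eqref{TRANS} and \eqref{TRANSF} are equivalent.

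\textit{Step 2: sufficiency, while $Z$ stays near its last observed value.} Assume \eqref{TRANS}, so that $\lambda(k)w_k\le C$ for a constant $C$ and all $k$. The function $g_k=\lambda(k)(w_k(0)-w_k)$ belongs to $\mathcal B$ and satisfies $\|g_k\|\le C$. Its representing measure is
\[
 \mu_k(d\theta)=-\lambda(k)\frac{1-|\theta|}{1+\chi(k\theta)}\,d\theta .
\]
Consequently,
\begin{align}
 \beta_k(x):=-\int\chi(k\theta)e^{i\theta x}\,\mu_k(d\theta)=\lambda(k)\bigl(f(x)-w_k(x)\bigr)\ge\lambda(k)f(x)-C. \label{GEN}
\end{align}

Let $T$ be any time-change and let $K\in L(Y)$ be $\bbN_0$-valued. Define the predictable process $\xi_s=Z_{s-}-Y_{\ell(s)-}$. Fix $N>0$, and put $\bar Z_s=Z_{s\wedge N}$ and $\bar Y=\bar Z\circ T$. The process $\bar Y$ differs by a single jump from $Y$ stopped at $\ell_N$, so $K\in L(\bar Y)$. Also $\bar Y_{\ell(s)-}=Y_{\ell(s)-}$ for $s\le N$.

The process $e^{i\theta\bar Z_s}+\chi(\theta)\int_0^{s\wedge N}e^{i\theta Z_{r-}}\,dr$ is a bounded $\cF$-martingale. By \eqref{EXP}, Lemma \ref{Lem LIFT} (1) and optional sampling,
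\[
 \bar Y^{e_\theta}_t+\chi(\theta)\int_0^{T_t\wedge N}e^{i\theta\xi_s}\,ds
\]
is a $\cG$-martingale. It is bounded in $L^2$, uniformly for $\theta$ in bounded sets. Replace $\theta$ by $k\theta$ and integrate against $\mu_k$. This shows that $(k\bar Y)^{g_k}_t-\int_0^{T_t\wedge N}\beta_k(k\xi_s)\,ds$ is an $L^2$-bounded martingale. Hence, with $X^n=\sum_{k=1}^n\bI_{\{K=k\}}\bullet(k\bar Y)^{g_k}$, so is
\[
 X^n_t-\int_0^{T_t\wedge N}\sum_{k=1}^n\bI_{\{K^\sharp_s=k\}}\,\beta_k(k\xi_s)\,ds .
\]
The last integral is bounded.

Let $\Phi^k=\Lambda(k\bar Y)$, and take a bounded $\cG$-stopping time $\rho$ and a constant $a$ with $\Phi[K]_\rho\le a$. By \eqref{BOUND}, the compensator of $X^n$ is bounded by $2Ca$ up to time $\rho$. The local martingale part of $X^n$, stopped at $\rho$, therefore differs from an $L^2$-bounded martingale by a bounded process, and it has mean zero. Thus $\bbE[X^n_\rho]\le2Ca$. Using \eqref{GEN} and letting $n\to\infty$,
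\[
 \bbE\int_0^{T_\rho\wedge N}\lambda(K^\sharp_s)f(K^\sharp_s\xi_s)\,ds\le2Ca+CN .
\]
Since $\rho$ and $N$ can be taken arbitrarily large, Property \ref{P} (5) gives
\[
 H:=K^\sharp\,\bI_{\{|K^\sharp\xi|\le1\}}\in L(Z).
\]

\textit{Step 3: sufficiency, the remaining gaps.} By \eqref{OFFGAP}, $\xi=0$ outside $\Gamma$, so $H=K^\sharp$ there. Call a gap \textit{bad} if $H\ne K^\sharp$ somewhere on it. Each gap contributes a finite amount to $\int\lambda(K^\sharp_s)\,ds$. It therefore suffices to show that each bounded interval contains only finitely many bad gaps.

Let $I=H\bullet Z$. Take a bad gap $(s_0,s_1]=(T_{t-},T_t]$, and put $k=K_t$ and
\[
 \sigma=\inf\{s\in(s_0,s_1]:k|\xi_s|>1\}.
\]
On this gap $\xi_s=Z_{s-}-Y_{t-}$. Hence $\sigma<s_1$, $H=k$ on $(s_0,\sigma]$, and $k|Z_\sigma-Y_{t-}|\ge1$. Property \ref{P} (3) gives $I_\sigma-I_{s_0}=k(Z_\sigma-Z_{s_0})$.

If $T_r=s_0$ for some $r<t$, then $Y_{t-}=Z_{s_0}$. Otherwise $Y_{t-}=Z_{s_0-}$, $\ell(s_0)=t$ and $s_0\notin\Gamma$, so that $H_{s_0}=k$ and $\Delta I_{s_0}=k\Delta Z_{s_0}$. In either case
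\[
 |\Delta I_{s_0}|+|I_\sigma-I_{s_0}|\ge1 .
\]
The intervals $[s_0,s_1)$ are disjoint and $I$ is c\`adl\`ag, so this can occur only finitely often in a bounded interval. Hence $K^\sharp\in L(Z)$.

\textit{Step 4: necessity, a return estimate.} We adapt the last exit argument of Chung and Fuchs~\cite{CF}. Assume that \eqref{TRANS} fails, and fix $\eps\in(0,1)$. Since $u\le1$, we have $h:=1/\lambda(k)\le\eps$ whenever $\lambda(k)u(1/k)\ge1/\eps$. For such $k$, set
\[
 \pi=\bbP\Bigl(\inf_{h\le r\le\eps}|kZ_r|>\eps\Bigr),\qquad m=\bbE\int_0^\eps\bI_{\{|kZ_s|\le\eps/2\}}\,ds .
\]
Consider the times $s\in[0,\eps]$ at which both $|kZ_s|\le\eps/2$ and $\inf_{h\le r\le\eps}|k(Z_{s+r}-Z_s)|>\eps$. Any two of them are less than $h$ apart, so they form a set of Lebesgue measure at most $h$. Taking expectations gives $\pi m\le h$.

By the strong Markov property, during a time interval of length $\eps$ the process $kZ$ spends expected time at most $m$ in any closed interval of length $\eps/2$. Hence $u(1/k)\le c_\eps m$ with $c_\eps=\lceil4/\eps\rceil/(1-e^{-\eps})$. It follows that
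\[
 \pi\le\frac{c_\eps}{\lambda(k)u(1/k)},
\]
and $k$ can be chosen so that $\pi\le\eps$. The stopping time $\zeta=\eps\wedge\inf\{r\ge h:|kZ_r|\le2\eps\}$ then satisfies
\begin{align}
 1/\lambda(k)\le\zeta\le\eps,\qquad\bbP(|kZ_\zeta|>2\eps)\le\eps. \label{RETURN}
\end{align}

\textit{Step 5: necessity, the time-change.} Let $k_n$ correspond to $\eps=2^{-n}$. Put $\sigma_0=0$ and $\sigma_n=\sigma_{n-1}+\zeta_n$, where $\zeta_n$ is the time of Step 4 for $\eps=2^{-n}$ and the process $Z_{\sigma_{n-1}+\cdot}-Z_{\sigma_{n-1}}$. Then $\sigma_n\uparrow\sigma_\infty\le1$. With $t_n=1-2^{-n}$, define
\[
 T_t=\sigma_n\ \text{ on }[t_n,t_{n+1}),\qquad T_t=\sigma_\infty+t-1\ \text{ for }t\ge1,\qquad K=\sum_{n\ge1}k_n\bI_{\{t_n\}} .
\]
By \eqref{RETURN} and the Borel--Cantelli lemma, $\sum_nk_n|\Delta Y_{t_n}|<\infty$ almost surely. So $K$ is Stieltjes integrable with respect to $\bI_{\{t_1,t_2,\dots\}}\bullet Y$, and $K\in L(Y)$. On the other hand,
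\[
 \int_0^1\lambda(K_u)\,dT_u=\sum_n\lambda(k_n)\zeta_n=\infty,
\]
because each term is at least $1$. By \eqref{LEVY}, $K^\sharp\notin L(Z)$.
\end{proof}

\section{Examples}\label{sec ex}

\begin{Ex}
Liftability is not determined by the laws of $Z$ and of $T$ separately. Let $Z=B$ be a standard Brownian motion. Take for $T$ either the passage times $\inf\{s:B_s>t\}$ or the inverse local time at $0$. In both cases $T$ is a $\cG$-subordinator with L\'evy measure $(2\pi)^{-1/2}r^{-3/2}\,dr$, so
\[
 \Psi^k_t=\frac t{\sqrt{2\pi}}\int_0^\infty(1\wedge k^2r)\,r^{-3/2}\,dr=\frac{4kt}{\sqrt{2\pi}} .
\]
For the passage times, $Y_t=t$ and $\Phi^k_t=kt$. The pair is liftable by Theorem \ref{Thm PAIR}, although $B$ is not synchronized with $T$ and $B\circ T$ is not a local martingale. For deterministic $K$, \eqref{COV} is then an instance of the Az\'ema--Yor formula \cite{AY}. For the inverse local time, $Y=0$ and $\Phi^k=0$, so the pair is not liftable. \qed
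\end{Ex}

\begin{Ex}
Let $Z$ be a nondeterministic strictly stable process of index $\alpha\in(0,2]$. Scaling gives $\lambda(k)=k^\alpha\lambda(1)$, and $\operatorname{Re}(1+\chi(\theta))^{-1}$ is comparable to $(1+|\theta|^\alpha)^{-1}$. For large $k$, the integral in \eqref{TRANSF} is of order $k^{-\alpha}$ if $\alpha<1$, of order $k^{-1}\log k$ if $\alpha=1$, and of order $k^{-1}$ if $\alpha>1$. Hence \eqref{COV} holds for all time-changes and all integrands if and only if $\alpha<1$.

The symmetric variance gamma process, with $\chi(\theta)=\log(1+\theta^2)$, also satisfies \eqref{TRANSF}. Indeed, $\lambda(k)=O(\log k)$ by \eqref{SIZE}, and the integral is $O(1/\log k)$. \qed
\end{Ex}

\begin{Ex}
A failure of \eqref{COV} cannot in general be repaired by choosing another integrand. Let $\epsilon_n$ be fair signs and let $\delta_n$ be Bernoulli variables with mean $2^{-n}$, all independent. Fix $0<s_1<s_1'<s_2<s_2'<\cdots$ increasing to $1$. Let $Z$ be the sum of the jumps
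\[
 \Delta Z_{s_n}=4^{-n}\epsilon_n,\qquad\Delta Z_{s_n'}=4^{-n}\epsilon_n(2^n\delta_n-1).
\]
In its augmented natural filtration, $Z$ is a bounded martingale of bounded variation. Let $T_t=0$ for $t<s_1'$, $T_t=s_n'$ on $[s_n',s_{n+1}')$, and $T_t=t$ for $t\ge1$. Let $K=\sum_n4^n\bI_{\{s_n'\}}$. Then $K_{s_n'}\Delta Y_{s_n'}=2^n\epsilon_n\delta_n$, which almost surely vanishes for all large $n$. Hence $K\in L(Y)$.

Suppose that $K\bullet Y=(H\bullet Z)\circ T$ for some $H\in L(Z)$. Comparing the jumps at $s_n'$ gives
\[
 H_{s_n}+H_{s_n'}(2^n\delta_n-1)=4^n2^n\delta_n .
\]
The variable $\delta_n$ is independent of $(H_{s_n},H_{s_n'})$ and takes both values $0$ and $1$. This forces $H_{s_n}=H_{s_n'}=4^n$. Then $H\bullet Z$ has a jump of modulus $1$ at every $s_n$, which is impossible for a c\`adl\`ag process. \qed
\end{Ex}

\appendix
\section*{Appendix --- Proof of Lemma \ref{Lem COMP}}

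Apply \eqref{LENG} in both directions to $U[K\bI_{\{K\le n\}}]$ and let $n\to\infty$. This shows that $U[K]_t<\infty$ almost surely if and only if $\Psi[K]_t<\infty$ almost surely. If (ii) holds, then $\Psi[K]_t\le c\,\Phi[K]_t+\eta([0,t])$, and (i) follows.

Suppose now that (ii) fails for some $t$. The predictable increasing process
\[
 A=\sum_{k\ge1}2^{-k}(1+\Phi^k+\Psi^k)^{-2}\bullet(\Phi^k+\Psi^k)
\]
satisfies $A_\infty\le1$. By \cite[Prop.\ I.3.13]{JS}, $\Phi^k$ and $\Psi^k$ have predictable densities $\phi^k$ and $\psi^k$ with respect to $A$. Set $\phi^0=\psi^0=0$, and let $\nu=\bbP\otimes dA$, a measure of total mass at most $1$.

Put $h^n=\sup_k(\psi^k-4^n\phi^k)^+$. On any path where $\int_0^th^n\,dA<\infty$ for some $n$, \eqref{DOM} holds with $c=4^n$ and $\eta=h^n\,dA$. Hence the event
\[
 E=\Bigl\{\int_0^th^n_s\,dA_s=\infty\ \text{ for all }n\Bigr\}
\]
has probability $\delta>0$.

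Fix $n$. For $m\ge1$, let $J$ be the smallest $k\in\{0,\dots,m\}$ that maximizes $\psi^k-4^n\phi^k$. Then $J$ is predictable, $\psi^J\ge4^n\phi^J$, and
\[
 \Psi[J]_t\ge\int_0^t\max_{k\le m}(\psi^k_s-4^n\phi^k_s)^+\,dA_s .
\]
On $E$, the right hand side tends to infinity with $m$. Choose $m$ so that the event $E_n=\{\Psi[J]_t\ge2^n(n+1)\}$ has probability at least $\delta/2$.

The $2^n$ sets
\[
 D_i=\{s\le t:(i-1)(n+1)<\Psi[J]_s\le i(n+1)\},\qquad1\le i\le2^n,
\]
are predictable and disjoint, so one of them has $\nu(D_i)\le2^{-n}$. For this $i$, put $K^n=J\bI_{D_i}$. The jumps of $\Psi[J]$ are at most $1$, so the mass that $d\Psi[J]$ gives to $D_i$ is always at most $n+2$, and on $E_n$ it is at least $n$. Thus
\[
 \nu(K^n\ne0)\le2^{-n},\qquad\Phi[K^n]_\infty\le4^{-n}(n+2),\qquad\Psi[K^n]_t\ge n\ \text{ on }E_n .
\]

By the Borel--Cantelli lemma, only finitely many $K^n$ are nonzero at each point outside a predictable $\nu$-null set. On that null set put $K=0$. Elsewhere put $K=K^n$, where $n$ is the smallest index that maximizes $\psi^{K^n}$. Then $K$ is predictable and $\bbN_0$-valued, and
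\[
 \Phi[K]_\infty\le\sum_n\Phi[K^n]_\infty<\infty .
\]
Moreover, $\Psi[K]_t\ge\Psi[K^n]_t$ almost surely for every $n$. Therefore $\Psi[K]_t=\infty$ almost surely on $\limsup_nE_n$, an event of probability at least $\delta/2$. Hence (i) fails. \qed

\end{document}
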